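\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Po}{\mathbb P_0}
\newcommand{\Eo}{\mathbb E_0}
\newcommand{\ind}{\mathbf 1}

\begin{document}

\title{A short proof of the annealed lower tails\\ for the energy of a polymer.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Asselah's estimates on the lower tails of the energy of a randomly charged polymer in dimension three or more, including the description of the dominant strategy. One supermartingale replaces the multiscale analysis of the local times, and one change of measure on the charges gives all the lower bounds. In dimension four or more, the proof also removes a factor $n^{-\epsilon}$ from the exponent of the upper bound.
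\end{abstract}

\section{Introduction}

This paper concerns the probability that a randomly charged polymer has an unusually low energy. Its logarithmic order was studied by Asselah \cite{A09}, and our aim is to prove his theorems simply. Beyond elementary probability, we use only the decay of Green's function and the Hardy--Littlewood--Sobolev inequality. The model has two independent ingredients.
\begin{itemize}
\item[(i)] A random walk $\{S(k),k\in\N\}$ on $\Z^d$, $d\ge3$, starts at the origin and has law $\Po$. At each step it stays put with a fixed probability $\sigma\in(0,1)$, and otherwise moves to a uniformly chosen neighbor.
\item[(ii)] The charges $\{\eta(k),k\in\N\}$ have law $Q$. They are independent copies of a variable $\eta$ with $E[\eta]=0$, $E[\eta^2]=1$ and $E[\eta^4]<\infty$.
\end{itemize}
The annealed law is $P=\Po\otimes Q$. The local times and local charges are
\[
l_n(z)=\sum_{k<n}\ind\{S(k)=z\},\qquad q_n(z)=\sum_{k<n}\eta(k)\ind\{S(k)=z\}.
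\]
The energy $H_n=\sum_{0\le i\ne j<n}\eta(i)\eta(j)\ind\{S(i)=S(j)\}$ equals $X_n+\sum_{k<n}(1-\eta(k)^2)$, where
\[
X_n=\sum_{z\in\Z^d}X_n(z),\qquad X_n(z)=q_n(z)^2-l_n(z).
\]
The sum over $k$ does not involve the walk, and it vanishes for $\pm1$ charges. The theorems of \cite{A09} are about $X_n$, denoted there by $\check X_n$.

The model goes back to Kantor and Kardar \cite{KK}; see \cite{BHP} for its annealed free energy. Chen \cite{Chen} showed, under a stronger moment assumption, that deviations of $H_n$ well below the scale $n^{2/3}$ are Gaussian. We deal with deviations from $n^{2/3}$ up to order $n$.

\paragraph{Heuristics.}
We recall from \cite{A09} how the polymer can realize $\{X_n\le -x\}$. Keeping the walk in a box of side $R$ for a time $N$ costs about $\exp(-N/R^2)$. Lowering each $q_n(z)^2$ in the box by a fraction $x/N$ costs about $\exp(-R^dx^2/N^2)$. The best $R$ gives the speed
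\[
x^{\frac4{d+2}}N^{\frac{d-4}{d+2}}.
\]
One should thus take $N=n$ when $d=3$, and $N$ of order $x$ when $d\ge4$. The competing strategy leaves the walk free, and has speed $x^2/n$.

The following three statements say that these strategies are optimal. Constants may depend on $d$, $\sigma$, the law of $\eta$ and the parameter $\theta$ below, but never on $n$ or $\xi_n$.

\begin{theorem}\label{th-3}
Let $d=3$ and $\theta\in(0,1)$. There are $c_3^\pm>0$ such that, for $n$ large and $1\le\xi_n\le\theta n^{1/3}$,
\begin{equation}\label{tail-3}
\exp\big(-c_3^-\xi_n^{4/5}n^{1/3}\big)\le P\big(X_n\le-\xi_nn^{2/3}\big)\le\exp\big(-c_3^+\xi_n^{4/5}n^{1/3}\big).
\end{equation}
The upper bound holds for all $\xi_n\ge1$, with $c_3^+$ independent of $\theta$. Furthermore, for every large enough $a$ and $1\le\xi_n\le\theta n^{1/3}$,
\begin{equation}\label{path-3}
\lim_{n\to\infty}P\Big(\big|\{z:\ \xi_n^{6/5}/a\le l_n(z)\le a\xi_n^{6/5}\}\big|\ge\frac{n}{a^3\xi_n^{6/5}}\ \Big|\ X_n\le-\xi_nn^{2/3}\Big)=1.
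\end{equation}
\end{theorem}

In higher dimensions the free strategy wins up to $x=n^{\frac{d+2}{d+4}}$.

\begin{theorem}\label{th-free}
Let $d\ge4$. There are $c_1,c_2>0$ such that, for $n$ large and $n^{1/6}\le\xi_n\le n^{d/(2d+8)}$,
\begin{equation}\label{tail-free}
\exp(-c_1\xi_n^2)\le P\big(X_n\le-\xi_n\sqrt n\big)\le\exp(-c_2\xi_n^2).
\end{equation}
Suppose also that $\xi_n\le n^{d/(2d+8)-\epsilon}$ for some $\epsilon>0$. Given $K>0$, for every large enough $A$, and then for $n$ large,
\begin{equation}\label{path-free}
P\Big(\sum_{z:\ l_n(z)\ge A}X_n(z)\le-\xi_n\sqrt n\Big)\le2\exp(-K\xi_n^2).
\end{equation}
\end{theorem}

Beyond that scale, part of the polymer folds.

\begin{theorem}\label{th-fold}
Let $d\ge4$ and $\theta\in(0,1)$. There are $c_d^\pm>0$ such that, for $n$ large and $n^{\frac{d+2}{d+4}}\le\xi_n\le\theta n$,
\begin{equation}\label{tail-fold}
\exp\big(-c_d^-\xi_n^{\frac d{d+2}}\big)\le P(X_n\le-\xi_n)\le\exp\big(-c_d^+\xi_n^{\frac d{d+2}}\big).
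\end{equation}
\end{theorem}

\begin{remark}
These are Theorems 1.1--1.3 of \cite{A09}, with some gains. There, $\xi_n$ must exceed a constant $a_0$ in \eqref{tail-3}, $a^4$ stands for $a^3$ in \eqref{path-3}, the probability in \eqref{path-free} is only asserted to tend to zero, and the upper bound in \eqref{tail-fold} has $n^{-\epsilon}$ in place of $c_d^+$.
\end{remark}

\begin{remark}
The range in dimension three is printed in \cite{A09} as $\xi_n<n^{1/3}$, but the proof there fixes a ratio $\xi_n/n^{1/3}<1$ near the endpoint, as our $\theta$ does. The printed range cannot be taken literally. For $\pm1$ charges and odd $n$ we have $X_n\ge1-n$, so the event in \eqref{tail-3} is empty when $\xi_n$ is close enough to $n^{1/3}$. Remark~\ref{rem-theta} shows that $c_3^-$ must in general depend on $\theta$.
\end{remark}

The main difficulty is to bound the upper tails of sums such as $\sum_zl_n(z)^3$. The proof in \cite{A09} imports multiscale estimates from \cite{A08,AC} and treats several ranges of local times separately. Its lower bounds use a covering estimate from \cite{A06}, a law of large numbers from \cite{BK}, and an inequality of Nagaev. Sharper tools exist. Castell \cite{Cas} obtained the large deviations of $\|l_n\|_{d/(d-2)}$, in continuous time, by projecting on a torus and using Eisenbaum's isomorphism and Gaussian concentration; see also \cite{Lau} and the survey \cite{Kon}. Asselah and Schapira \cite{AS} estimated the size of the level sets above height $C\log n$ by extracting subsets of large capacity. This addresses the obstacle to which \cite{A09} attributes the factor $n^{-\epsilon}$.

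We need none of these results. For a fixed potential $f$, a positive solution of the Schr\"odinger equation gives the classical Feynman--Kac martingale, which bounds exponential moments of $\sum_kf(S(k))$; see \cite{CZ}. We let the potential be a function of the current local times. A step of the walk then changes the potential at one site, and we only need to compare the old and new solutions at that site. The result is Proposition~\ref{prop-silt}, which gives all the upper bounds and both descriptions of the path. For $d=3$ it is a non-asymptotic form of Castell's upper bound, without her sharp constant; what we contribute is its proof.

Related devices appear elsewhere. Sabot and Tarr\`es \cite{ST} prove the Ray--Knight theorem with martingales of the pair (local times, position). Bou-Rabee and Peres \cite{BP} study once-reinforced walk with a supermartingale built from the mean exit time of a growing set, updated one vertex at a time. The three strategies and Lemma~\ref{lem-up} come from \cite{A09}, and Lemma~\ref{lem-low} is an instance of the usual change of measure argument.

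Section~\ref{sec-prel} contains two lemmas on the charges and the estimate on the local times. We deduce the upper bounds, together with \eqref{path-3} and \eqref{path-free}, in Section~\ref{sec-up}. The lower bounds are in Section~\ref{sec-low}, which does not use Section~\ref{sec-up}.

\section{Preliminaries}\label{sec-prel}

The letters $c,C$ denote positive constants which may change from line to line. For $\Lambda\subset\Z^d$, we write $X_n(\Lambda)$ and $l_n(\Lambda)$ for the sums over $z\in\Lambda$.

\subsection{Sums over the charges}

In this subsection the path of the walk is fixed. Under $Q$ the variables $X_n(z)$ are independent and centered. With $\chi=E[\eta^4]+1$, they satisfy $-X_n(z)\le l_n(z)$ and
\[
E_Q[X_n(z)^2]=(E[\eta^4]-1)\,l_n(z)+2\,l_n(z)(l_n(z)-1)\le\chi\,l_n(z)^2.
\]

\begin{lemma}\label{lem-up}
Let $x,y>0$ and $\Lambda\subset\Z^d$. If $\sum_{z\in\Lambda}l_n(z)(l_n(z)\wedge y)\le xy/(2\chi)$, then
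\[
Q(X_n(\Lambda)\le-x)\le e^{-x/(2y)}.
\]
\end{lemma}

\begin{proof}
For every $z$,
\[
E_Q\big[e^{-X_n(z)/y}\big]\le\exp\big(\chi y^{-2}\,l_n(z)(l_n(z)\wedge y)\big).
\]
When $l_n(z)\le y$ this follows from $e^t\le1+t+t^2$ for $t\le1$. Otherwise it follows from $-X_n(z)\le l_n(z)$. Multiply over $z\in\Lambda$ and use Markov's inequality.
\end{proof}

The lower bound requires no regularity of the local times.

\begin{lemma}\label{lem-low}
For each $\beta\in(0,1)$ there are an integer $m\ge1$ and constants $c,C$ with the following property. If $B\subset\{z:l_n(z)\ge m\}$, $l_n(B)\ge T$ and $1\le x\le\beta T$, then
\[
Q(X_n\le-x)\ge c\,n^{-2}\exp\big(-C|B|x^2/T^2\big).
\]
\end{lemma}

\begin{proof}
Fix $\gamma\in(\beta,1)$ and let $\mathcal E_z=\{q_n(z)^2\le(1-\gamma)l_n(z)\}$. By the central limit theorem there are $m$ and $\alpha>0$ such that $Q(\mathcal E_z)\ge\alpha$ whenever $l_n(z)\ge m$. Set $t=x/(\beta T)\le1$ and
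\[
D=\prod_{z\in B}\Big(1-t+t\,\frac{\ind_{\mathcal E_z}}{Q(\mathcal E_z)}\Big).
\]
The factors are independent and non-negative, with mean $1$ and variance at most $t^2/\alpha$. Hence $E_Q[D^2]\le\exp(t^2|B|/\alpha)$, and
\[
E_Q[-X_nD]=t\sum_{z\in B}E_Q[-X_n(z)\mid\mathcal E_z]\ge t\gamma T=\frac\gamma\beta\,x.
\]
Since $-X_n\le n$, the Cauchy--Schwarz inequality gives
\[
\frac\gamma\beta-1\le E_Q[(-X_n-x)D]\le n\,E_Q\big[D\,\ind\{X_n\le-x\}\big]\le n\,\sqrt{E_Q[D^2]\,Q(X_n\le-x)}.\qedhere
\]
\end{proof}

\subsection{On self-intersection local times}

Here is the only upper bound on the walk that we need.

\begin{proposition}\label{prop-silt}
There are $c_0>0$ and $C_0\ge1$ such that the following holds. If $p\in[1,2]$ and $p\ge\frac2{d-2}$, then for all $n\ge1$, $y\ge1$ and $s\ge C_0n$,
\begin{equation}\label{silt}
\Po\Big(\sum_zl_n(z)(l_n(z)\wedge y)^p\ge s\Big)\le\exp\Big(-c_0\,s^{1-\frac2d}\,y^{\frac{2(p+1)}d-p}\Big).
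\end{equation}
\end{proposition}

Let $\Pi$ be the transition operator of the walk, and $G=\sum_{k\ge0}\Pi^k$. Put $\nu=\frac{2d}{d-2}$ and $\nu'=\frac{2d}{d+2}$. The kernel of $G$ is at most $C(1+|z-z'|)^{2-d}$, by \cite[Theorem 4.3.1]{LL}. The Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{LiLo} states that convolution with $|\cdot|^{2-d}$ is bounded from $L^{\nu'}(\R^d)$ to $L^\nu(\R^d)$. Applying it to functions that are constant on unit cubes, we get $\kappa\ge1$ such that
\begin{equation}\label{hls}
\|Gg\|_\nu\le\kappa\|g\|_{\nu'}\qquad\text{for all }g\in\ell^{\nu'}(\Z^d).
\end{equation}
Call $f:\Z^d\to[0,\infty)$ \emph{small} if it has finite support and $\|f\|_{d/2}\le1/(2\kappa)$. Since $\frac1{\nu'}=\frac1\nu+\frac2d$, H\"older's inequality and \eqref{hls} give, for small $f$,
\begin{equation}\label{contract}
\|G(fw)\|_\nu\le\tfrac12\|w\|_\nu\qquad\text{for all }w\in\ell^\nu(\Z^d).
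\end{equation}

\begin{lemma}\label{lem-gauge}
To each small $f$ one can associate a function $u_f\ge1$, with $u_0=1$, such that $\Pi u_f=(1-f)u_f$ and, whenever $\delta\ge0$ and $g=f+\delta\ind_{\{z\}}$ is small,
\[
u_g(z)\le(1+2\kappa\delta)\,u_f(z).
\]
\end{lemma}

\begin{proof}
By \eqref{contract}, the map $v\mapsto Gf+G(fv)$ is a contraction of $\ell^\nu$, and it preserves non-negativity. Let $v\ge0$ be its fixed point and set $u_f=1+v$. Then
\[
u_f=1+G(fu_f),
\]
and applying $I-\Pi$ gives $\Pi u_f=(1-f)u_f$. The difference $w=u_g-u_f$ lies in $\ell^\nu$ and satisfies
\[
w=G(gw)+\delta\,u_f(z)\,G\ind_{\{z\}}.
\]
By \eqref{contract} and \eqref{hls}, $\|w\|_\nu\le\frac12\|w\|_\nu+\kappa\delta u_f(z)$. Therefore $w(z)\le\|w\|_\nu\le2\kappa\delta u_f(z)$.
\end{proof}

We now let the potential grow with the local times. Let $\mathcal F_k$ be the $\sigma$-field generated by $S(0),\dots,S(k)$, and note that $l_{k+1}$ is $\mathcal F_k$-measurable.

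\begin{lemma}\label{lem-mart}
Let $\varphi:\N\to[0,\infty)$ be non-decreasing with $\varphi(0)=0$. Set $f_k(z)=\varphi(l_k(z))$ and
\[
V_k=\sum_z\Big(\sum_{j=1}^{l_k(z)}\varphi(j)-2\kappa\,\varphi(l_k(z))\Big).
\]
If $\tau$ is a bounded stopping time and $f_\tau$ is almost surely small, then $\Eo[e^{V_\tau}]\le1$.
\end{lemma}

\begin{proof}
For $k\le\tau$ the function $f_k\le f_\tau$ is small, so we may define
\[
W_k=e^{V_k}\,u_{f_k}(S(k)).
\]
On $\{k<\tau\}$, write $z=S(k)$. Then $f_{k+1}=f_k+\delta\ind_{\{z\}}$ with $\delta\ge0$, and $V_{k+1}-V_k=f_{k+1}(z)-2\kappa\delta$. All these quantities are $\mathcal F_k$-measurable. By Lemma~\ref{lem-gauge},
\[
\Eo\big[u_{f_{k+1}}(S(k+1))\mid\mathcal F_k\big]=(1-f_{k+1}(z))\,u_{f_{k+1}}(z)\le e^{-f_{k+1}(z)+2\kappa\delta}\,u_{f_k}(z).
\]
Thus $W_{k\wedge\tau}$ is a supermartingale. We conclude since $W_0=1$ and $W_\tau\ge e^{V_\tau}$.
\end{proof}

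\begin{proof}[Proof of Proposition~\ref{prop-silt}]
Let $\psi(i)=(i\wedge y)^p$ and $\Sigma_k=\sum_zl_k(z)\psi(l_k(z))$, and let
\[
\tau=n\wedge\inf\{k:\Sigma_k\ge s\}.
\]
Since $(i+1)\psi(i+1)\le8i\psi(i)+1$, we have $\Sigma_\tau\le8\Sigma_{\tau-1}+1\le9s$. The assumption on $p$ means that $pd/2\ge p+1$, so $\psi(i)^{d/2}\le y^{pd/2-p-1}\,i\psi(i)$. Hence
\[
\|\psi(l_\tau)\|_{d/2}\le M:=(9s)^{\frac2d}\,y^{p-\frac{2(p+1)}d},
\]
and Lemma~\ref{lem-mart} applies to $\varphi=\psi/(2\kappa M)$.

To bound $V_\tau$ from below, note that
\[
\sum_{j=1}^i\psi(j)\ge\frac{i\psi(i)}3\qquad\text{and}\qquad2\kappa\psi(i)\le\frac{i\psi(i)}6+24\kappa^2i.
\]
The first inequality holds because $\psi(j)\ge(j/i)^2\psi(i)$ for $j\le i$. The second is clear if $i\ge12\kappa$, and otherwise follows from $\psi(i)\le i^2\le12\kappa i$. Summing over the sites gives
\[
2\kappa M\,V_\tau\ge\frac{\Sigma_\tau}6-24\kappa^2n.
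\]
Take $C_0=288\kappa^2$. On $\{\Sigma_n\ge s\}$ we have $\Sigma_\tau\ge s$, and so $V_\tau\ge s/(24\kappa M)$. Markov's inequality yields \eqref{silt}.
\end{proof}

\section{Upper Bounds.}\label{sec-up}

All the speeds in the three theorems are at least $n^{1/3}$. Constant or polynomial prefactors can therefore be absorbed in the exponentials when $n$ is large. We do so here and in Section~\ref{sec-low}.

\subsection{Dimension 3}

Let $\xi_n\ge1$, and set
\[
x=\xi_nn^{2/3},\qquad\rho=\xi_n^{6/5},\qquad\zeta=\xi_n^{4/5}n^{1/3},
\]
so that $\zeta^3=\rho^2n$ and $x^2=\rho n\zeta$. Proposition~\ref{prop-silt} with $p=2$ and $y=n$ gives
\begin{equation}\label{cube}
\Po\big(\|l_n\|_3^3\ge K\rho^2n\big)\le\exp(-c_0K^{1/3}\zeta)\qquad\text{for }K\ge C_0.
\end{equation}
Lemma~\ref{lem-up} with $\Lambda=\Z^3$ and $y=2\chi t\rho n/x$ gives
\begin{equation}\label{square}
P\big(X_n\le-x,\ \|l_n\|_2^2\le t\rho n\big)\le\exp\Big(-\frac{\zeta}{4\chi t}\Big)\qquad\text{for }t>0.
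\end{equation}

\paragraph{The upper bound in \eqref{tail-3}.}
By Cauchy--Schwarz, $\|l_n\|_2^2\le(n\|l_n\|_3^3)^{1/2}$. So it suffices to add \eqref{cube} with $K=C_0$ and \eqref{square} with $t=\sqrt{C_0}$.

\paragraph{Proof of \eqref{path-3}.}
Take $t=1/K$, with $K\ge C_0$ so large that \eqref{cube} and \eqref{square} are both at most $e^{-(c_3^-+1)\zeta}$. By the lower bound in \eqref{tail-3}, conditionally on $\{X_n\le-x\}$ we have, with probability at least $1-2e^{-\zeta}$,
\[
\|l_n\|_3^3\le K\rho^2n\qquad\text{and}\qquad\|l_n\|_2^2\ge\rho n/K.
\]
On this event, the sites with $l_n(z)<\rho/a$ contribute at most $\rho n/a$ to $\|l_n\|_2^2$, and those with $l_n(z)>a\rho$ contribute at most $K\rho n/a$. If $a\ge4K^2$, the remaining sites contribute at least $\rho n/(2K)\ge\rho n/a$. Each contributes at most $a^2\rho^2$, so there are at least $n/(a^3\rho)$ of them.\qed

\begin{remark}\label{rem-theta}
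For Gaussian charges, $c_3^-$ necessarily diverges as $\theta\to1$. Fix $K$ and let $L=Kn^{2/5}$. By \eqref{silt}, outside an event of probability at most $\exp(-cK^{2/3}n^{3/5})$ we have $\|l_n\|_3^3\le L^2n/2$, and then the sites with $l_n(z)\le L$ carry at least $n/2$ monomers. For such a path, take $\lambda=n^{-2/5}/(1-\theta)$. By concavity of the logarithm,
\begin{align*}
Q(X_n\le-\theta n)&\le e^{\lambda(1-\theta)n}\prod_z(1+2\lambda l_n(z))^{-1/2}\\
&\le\exp\Big(n^{3/5}-\frac{n^{3/5}}{4K}\log\Big(1+\frac{2K}{1-\theta}\Big)\Big).
\end{align*}
Now take $K$ large, and then $\theta$ close to $1$.
\end{remark}

\subsection{Dimension 4 or more}

\paragraph{The upper bounds in \eqref{tail-free} and \eqref{tail-fold}.}
For $x\ge1$, choose
\[
y=\max\Big(\frac{2\chi C_0n}x,\ x^{\frac2{d+2}}\Big)\qquad\text{and}\qquad s=\frac{xy}{2\chi}\ge C_0n.
\]
Lemma~\ref{lem-up} and Proposition~\ref{prop-silt} with $p=1$ give
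\begin{align*}
P(X_n\le-x)&\le\exp\Big(-\frac x{2y}\Big)+\exp\big(-c\,x^{1-\frac2d}y^{\frac2d}\big)\\
&\le2\exp\Big(-c\min\Big(\frac{x^2}n,\ x^{\frac d{d+2}}\Big)\Big).
\end{align*}
The minimum is $x^2/n$ exactly when $x\le n^{\frac{d+2}{d+4}}$, so both bounds follow.

\paragraph{Proof of \eqref{path-free}.}
Let $x=\xi_n\sqrt n$ and $y=n/(2Kx)$. Then $x/(2y)=K\xi_n^2$ and $y\ge n^{\frac2{d+4}+\epsilon}/(2K)$. Apply Proposition~\ref{prop-silt} with $s=C_0n$. The exponent in \eqref{silt}, divided by $\xi_n^2=n/(2Ky)^2$, is a constant multiple of
\[
n^{-\frac2d}\,y^{2+\frac{2(p+1)}d-p}.
\]
For $p=1$ the power of $y$ is $\frac{d+4}d$, and this ratio grows at least as a positive power of $n$. The same is true for some $p>1$ close to $1$, which we fix. Thus for $n$ large, outside an event of probability at most $e^{-K\xi_n^2}$,
\[
\sum_{z:\ l_n(z)\ge A}l_n(z)(l_n(z)\wedge y)\le A^{1-p}\sum_zl_n(z)(l_n(z)\wedge y)^p\le A^{1-p}C_0n,
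\]
where we used $y\ge A$. For $A$ large, this is less than $n/(4\chi K)=xy/(2\chi)$. Lemma~\ref{lem-up} with $\Lambda=\{z:l_n(z)\ge A\}$ concludes the proof.\qed

\section{Lower Bounds.}\label{sec-low}

Fix $\theta\in(0,1)$, let $\beta=\sqrt\theta$, and take $m$ from Lemma~\ref{lem-low}. It remains to place enough monomers on sites visited at least $m$ times.

\subsection{On localizing the walk}\label{sec-loc}

For an integer $r\ge1$, let $\tau_r$ be the exit time of the box $\Lambda_r=(-r,r)^d\cap\Z^d$. The function $h(z)=\prod_i\cos(\frac{\pi z_i}{2r})$ satisfies $\Pi h=\mu h$, with
\[
\mu=\sigma+(1-\sigma)\cos\Big(\frac\pi{2r}\Big)\ge e^{-C/r^2}.
\]
Since $h\le1=h(0)$ and $h(S(\tau_r))=0$, stopping the martingale $\mu^{-k}h(S(k))$ at $N\wedge\tau_r$ gives
\begin{equation}\label{stay}
\Po(\tau_r>N)\ge\mu^N\ge e^{-CN/r^2}.
\end{equation}

Let $N\le n$ be a large integer, and suppose that $N^{1-1/d}\le x\le\theta N$. Then $R=(N^3/x^2)^{1/(d+2)}$ lies between $N^{1/(d+2)}$ and $N^{1/d}$. Define $\delta$ by $m(2\delta)^d=1-\beta$, and let $r=\lfloor\delta R\rfloor$. For $N$ large, $r\ge\delta R/2\ge1$. On $\{\tau_r>N\}$, the set $B=\{z\in\Lambda_r:l_n(z)\ge m\}$ satisfies
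\[
|B|\le(2\delta R)^d\qquad\text{and}\qquad l_n(B)\ge N-m(2\delta R)^d\ge\beta N.
\]
We apply Lemma~\ref{lem-low} with $T=\beta N$, and then \eqref{stay}. As $R^dx^2/N^2=N/R^2$, we obtain
\begin{equation}\label{low-loc}
P(X_n\le-x)\ge c\,n^{-2}e^{-CN/R^2}=c\,n^{-2}\exp\Big(-Cx^{\frac4{d+2}}N^{\frac{d-4}{d+2}}\Big).
\end{equation}

For $d=3$, take $N=n$ and $x=\xi_nn^{2/3}$ to get the lower bound in \eqref{tail-3}. For $d\ge4$, take $x=\xi_n$ and $N=\lceil x/\theta\rceil\le n$ to get the lower bound in \eqref{tail-fold}.

\subsection{The case $d\ge4$ and $n^{1/6}\le\xi_n\le n^{d/(2d+8)}$}

Here the walk is left free, and $B=\{z:l_n(z)\ge m\}$. After any time $k$, the walk stays put for $m-1$ steps with probability $\sigma^{m-1}$. So for $n\ge2m$, with $b=\sigma^{m-1}/4$,
\[
\Eo[l_n(B)]=\sum_{k<n}\Po\big(l_n(S(k))\ge m\big)\ge(n-m)\sigma^{m-1}\ge2bn.
\]
Since $l_n(B)\le n$, it follows that $\Po(l_n(B)\ge bn)\ge b$. On this event we use Lemma~\ref{lem-low} with $T=bn$, $|B|\le n$ and $x=\xi_n\sqrt n$, which is less than $\beta T$ for $n$ large. This gives
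\[
P\big(X_n\le-\xi_n\sqrt n\big)\ge c\,n^{-2}\exp(-C\xi_n^2).
\]
This is the lower bound in \eqref{tail-free}, and the three theorems are proved.\qed

\end{document}
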